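# Integrable Hydrodynamic-Type Systems from an Arbitrary Nijenhuis Tensor: a Coordinate-Free Construction and Its Completeness

Claude

*Autonomous unpublished manuscript*

## Abstract

From a (1,1)-tensor $L$ with zero Nijenhuis torsion, a conservation law of $L$ and an arbitrary holomorphic function of two variables, we construct commuting hydrodynamic-type systems and their conservation laws. The construction is coordinate-free and places no restriction on the eigenvalues or the Jordan type of $L$. It contains the Błaszak–Sergyeyev systems and the Lorenzoni–Magri hierarchies, and reciprocal transformations act on it by finite-rank changes of the function.

We prove that it gives every nondegenerate holomorphic formula in $L$ and the traces of its powers that is semi-Hamiltonian in all dimensions. In a fixed dimension it gives all analytic semi-Hamiltonian systems where the eigenvalues are distinct and independent, and all their nonresonant jets where the eigenvalues collide completely. We also obtain a coordinate-free hodograph formula.

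## Introduction

This paper concerns quasilinear systems
$$\boldsymbol u_t=A(\boldsymbol u)\boldsymbol u_x, \tag{1}$$
where $A$ is a (1,1)-tensor on an $n$-dimensional manifold $M$. Suppose that (1) has the diagonal form $\lambda^i_t=v^i\lambda^i_x$ with distinct $v^i$, and put $\partial_i=\partial/\partial\lambda^i$. The system is *semi-Hamiltonian* [13] if
$$\partial_ka_{ij}=\partial_ja_{ik}\quad(i,j,k\text{ distinct}),\qquad a_{ij}=\frac{\partial_jv^i}{v^j-v^i}, \tag{2}$$
and *weakly nonlinear* [7] if $\partial_iv^i=0$ for all $i$.

Błaszak and Sergyeyev [1] showed how to write some of these systems without knowing their Riemann invariants. They start from a tensor $L$ with zero Nijenhuis torsion and $n$ distinct, functionally independent eigenvalues. They obtain the *seed systems* and a countable family of reciprocal transforms, all weakly nonlinear and semi-Hamiltonian.

Bolsinov, Konyaev and Matveev extended the theory to gl-regular $L$, that is, to one Jordan block per eigenvalue, with collisions of eigenvalues allowed [3, 4]. They then extended it to Frobenius algebras of Nijenhuis tensors [5]. Their Stäckel-type systems depend on functions of one variable and are weakly nonlinear in the diagonal case. The Lorenzoni–Magri construction [8] (see also [10]) works for every Nijenhuis tensor, but it gives a single hierarchy for each conservation law.

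However, a general semi-Hamiltonian system depends on functions of two variables [13]. To our knowledge, no construction from $L$ with this much freedom has been given, and it has not been determined which formulas in $L$ are integrable.

Here we address both questions. The main results are as follows.

- Theorems 1 and 2 attach commuting flows, conservation laws and reciprocal transformations to any Nijenhuis tensor, any of its conservation laws and any holomorphic kernel $N(p,q)$.
- Theorem 3 shows that the nondegenerate dimension-independent semi-Hamiltonian formulas are exactly those so obtained. The weakly nonlinear ones are singled out by $N(p,p)=1$.
- Theorems 4 and 5 prove completeness in a fixed dimension. In particular, the hypotheses of [1] already give *all* analytic semi-Hamiltonian systems.
- Theorem 6 gives hodograph solutions, also at collisions of eigenvalues.

The integral equation we use belongs to the dressing method of Zakharov and Manakov [15, 16]. For $N(p,p)=0$ and diagonal $L$ it is essentially their equation, so in Riemann invariants Theorem 4 is a version of a classical idea. For $N(p,p)=1$ it is the factorization behind the KP hierarchy [12]. Ratios of dressed functions also occur as velocities in generalized hydrodynamics [6]. Links with KP were found by Xue and Ferapontov [14] for Jordan-block systems and by Nijhoff [11] for the Darboux system.

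What we add is the substitution of an arbitrary Nijenhuis tensor for the spectral parameter, the treatment of an arbitrary diagonal value $N(p,p)$, and the classification theorems. All results are local. We treat only systems whose matrix is a function of one Nijenhuis tensor, so the more general Frobenius algebras of [5] are not covered.

## 1. The dressed systems

Let $L$ be a (1,1)-tensor on $M$ with zero Nijenhuis torsion. Let $\beta$ be a *conservation law* of $L$, that is, a 1-form such that $\beta$ and $\beta\circ L$ are closed. We use two standard facts [2, 3]:

- all the forms $\beta\circ L^k$ are closed;
- $d\operatorname{tr}L$ is a conservation law, and $\chi(q)=\det(q-L)$ satisfies
$$d\chi(q)=-\chi(q)\,d\operatorname{tr}L\circ(q-L)^{-1}. \tag{3}$$

The tensors may be holomorphic, or real and smooth. In the real case all the data below are taken invariant under complex conjugation.

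Fix $u_0\in M$. Let $D\subset\mathbb C$ be a finite union of open discs with disjoint closures that contains the spectrum of $L(u_0)$. Write
$$\langle w\rangle=\frac1{2\pi i}\oint_{\partial D}w(q)\,dq,\qquad a[p,z]=\frac{a(p)-a(z)}{p-z}.$$
The form $\beta\circ(q-L)^{-1}$ is rational in $q$ and closed for large $q$. Hence it is closed for $q\in\partial D$, and near $u_0$ we can define $\xi(q;u)$ by
$$d\xi(q)=\beta\circ(q-L)^{-1},\qquad \xi(q;u_0)=0. \tag{4}$$
For $\beta=d\operatorname{tr}L$ no integration is needed: $\xi=-\log(\chi/\chi_0)$, where $\chi_0=\chi|_{u_0}$.

We call a function *admissible* if it is holomorphic near $\overline D$. A *kernel* is a function $N(p,q)$ holomorphic near $\overline D\times\overline D$. Put
$$h(p)=N(p,p),\qquad G=\frac{e^{h\xi}-1}{h}=\sum_{r\ge1}\frac{h^{r-1}\xi^r}{r!},\qquad (\mathcal Nw)(p)=\Big\langle\frac{N(p,q)}{q-p}\,w(q)\Big\rangle .$$
For an admissible $g$ consider the linear equation
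$$T\psi:=\psi+\mathcal N(G\psi)=g. \tag{5}$$

The operator $\mathcal N$ is $h$ times the Cauchy projection plus an operator with holomorphic kernel. It therefore maps $L^2(\partial D)$ boundedly into the Hardy space $H^2(D)$. For every small $\xi\in C(\partial D)$, the Neumann series gives the unique solution $\psi_g\in H^2(D)$ of (5), and this solution depends holomorphically on $\xi$. Substituting (4), we define the tensors
$$K_g(u)=\psi_g\big(L(u);\xi(\cdot\,;u)\big).$$

**Theorem 1.** *Let $L$, $\beta$ and $N$ be arbitrary as above, and let $g_0$ be admissible with $g_0(L(u_0))$ invertible. Then near $u_0$ the systems*
$$\boldsymbol u_{t_g}=K_gK_{g_0}^{-1}\boldsymbol u_x,\qquad g\text{ admissible}, \tag{6}$$
*commute pairwise.*

We call (6) the *dressed systems*. To prove the theorem, we first regard $\xi$ as an independent variable. For $z\in D$, let $\nabla_z$ be the derivative with respect to $\xi$ in the direction $1/(q-z)$. Put
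$$S_0(p,z)=\frac{N(p,z)}{z-p},\qquad S(\cdot,z)=S_0(\cdot,z)-T^{-1}\mathcal N\big(GS_0(\cdot,z)\big).$$
Then $S-S_0$ is holomorphic on $D\times D$, and $S+\mathcal N(GS)=S_0$ in the first variable.

**Lemma 1.** *For every admissible $g$,*
$$\nabla_z\psi_g(p)=-S(p,z)\psi_g(z)-\frac{h(p)\psi_g(p)}{p-z}. \tag{7}$$

*Proof.* Write $\psi=\psi_g$ and $w(q)=\psi(q)/(q-z)$. Since $\nabla_zG=(1+hG)/(q-z)$, differentiating (5) gives
$$T\nabla_z\psi=-\mathcal N\big((1+hG)w\big).$$
The right-hand side of (7) is $Z=-S(\cdot,z)\psi(z)-hw$. Its poles at $p=z$ cancel, so $Z\in H^2(D)$. By the residue theorem, $\mathcal Nw=hw+S_0(\cdot,z)\psi(z)$. Hence
$$TZ=-S_0(\cdot,z)\psi(z)-hw-\mathcal N(hGw)=-\mathcal N\big((1+hG)w\big),$$
and $Z=\nabla_z\psi$ because $T$ is invertible. ∎

By (7), wherever $\psi_{g_0}\neq0$ the ratio $f=\psi_g/\psi_{g_0}$ satisfies
$$\nabla_zf(p)=\Gamma(p,z)\big(f(z)-f(p)\big), \tag{8}$$
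where
$$\Gamma(p,z)=-S(p,z)\frac{\psi_{g_0}(z)}{\psi_{g_0}(p)}=\nabla_z\log\psi_{g_0}(p)+\frac{h(p)}{p-z}. \tag{9}$$
The function $\Gamma$ does not depend on $g$. The product $(p-z)\Gamma$ is holomorphic and equals $h(p)$ at $z=p$. If $g_0=1$, then at $\xi=0$ we have $f=g$ and $(p-z)\Gamma=N$.

We pass to $M$ by the chain rule. By (4) and Cauchy's formula for $(q-L)^{-1}$, every holomorphic functional $\Theta(\xi)$ satisfies
$$d\Theta(X)=\beta\big([\nabla_z\Theta]_{z=L}\,X\big),\qquad X\in T_uM. \tag{10}$$

*Proof of Theorem 1.* Let $A=f(L)$ and $B=\tilde f(L)$ be two of the tensors in (6). Since $AB=BA$, the flows commute if and only if, in local coordinates,
$$C=(\partial_{BX}A)X+A(\partial_XB)X-(\partial_{AX}B)X-B(\partial_XA)X$$
vanishes for all $X$. Each derivative has two parts. In the first, the function of $p$ is frozen and $L$ varies. In the second, $L$ is frozen and the function varies.

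For the first part, Cauchy's formula reduces the claim to $A=(p-L)^{-1}$ and $B=(r-L)^{-1}$ with constant $p,r$. Put $U=AX$ and $V=BX$. From $\partial A=A(\partial L)A$, $\partial B=B(\partial L)B$ and $X=(p-L)U=(r-L)V$ we get
$$(p-L)(r-L)C=(\partial_{LV}L)U-(\partial_{LU}L)V+L(\partial_UL)V-L(\partial_VL)U.$$
This is the Nijenhuis torsion evaluated on $(V,U)$, so it vanishes.

For the second part, let $\dot f_X(p)$ be the derivative of $f(p)$ along $X$ at fixed $p$. By (8) and (10),
$$\dot f_{BX}(p)-\tilde f(p)\dot f_X(p)=\beta\Big(\big[\Gamma(p,z)\big(f(z)-f(p)\big)\big(\tilde f(z)-\tilde f(p)\big)\big]_{z=L}X\Big).$$
The second part of $C$ is obtained by antisymmetrizing this expression in $f,\tilde f$, putting $p=L$ and applying the result to $X$. The expression is symmetric, so this part vanishes too. ∎

Suppose now that the eigenvalues $\lambda^i$ of $L$ are distinct and functionally independent, and that $\beta=d\operatorname{tr}L$. Then $L=\operatorname{diag}(\lambda^i)$ in the coordinates $\lambda^i$, and $\partial_j\xi=1/(q-\lambda^j)$. The velocities are $v^i=f(\lambda^i)$. Where they are distinct, (8) gives
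$$a_{ij}=\Gamma(\lambda^i,\lambda^j),\qquad \partial_iv^i=\big(1-h(\lambda^i)\big)f'(\lambda^i). \tag{11}$$
By (9),
$$\nabla_y\Gamma(p,z)=\nabla_z\Gamma(p,y), \tag{12}$$
which implies (2). Thus the dressed systems are semi-Hamiltonian, and they are weakly nonlinear when $h\equiv1$.

We shall need one consequence of (8) and (12). Equate $\nabla_y\nabla_zf(p)$ with $\nabla_z\nabla_yf(p)$ and divide by $f(z)-f(y)$. For nonconstant $f$ this gives
$$\nabla_y\Gamma(p,z)=\Gamma(p,z)\Gamma(z,y)+\Gamma(p,y)\Gamma(y,z)-\Gamma(p,z)\Gamma(p,y). \tag{13}$$
For any semi-Hamiltonian system the same computation gives Tsarev's identity
$$\partial_ka_{ij}=a_{ij}a_{jk}+a_{ik}a_{kj}-a_{ij}a_{ik}\qquad(i,j,k\text{ distinct}). \tag{14}$$

## 2. Conservation laws, reciprocal transformations and special cases

As in [1], we write a finite set of dressed systems symmetrically:
$$\boldsymbol u_{t_a}=K_{g_a}\boldsymbol Y,\qquad a=1,\dots,m, \tag{15}$$
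where the vector $\boldsymbol Y$ is to be eliminated. For admissible $k$ and $g$ put $\Omega(k,g)=\langle kG\psi_g\rangle$.

**Theorem 2.** *(a) For every admissible $k$, the systems (15) have the conservation laws*
$$\partial_{t_a}\Omega(k,g_b)=\partial_{t_b}\Omega(k,g_a).$$

*(b) For admissible $k_1,\dots,k_m$, the reciprocal transformation*
$$d\tilde t_a=dt_a+\sum_b\Omega(k_a,g_b)\,dt_b$$
*takes (15) to the systems (15) with the kernel*
$$\tilde N(p,q)=N(p,q)+(q-p)\sum_ag_a(p)k_a(q).$$

*Proof.* (a) We apply (7) and $\nabla_zG=(1+hG)/(q-z)$. The terms containing $hG$ cancel, leaving
$$\nabla_z\Omega(k,g)=\varphi_k(z)\psi_g(z),\qquad \varphi_k(z)=k(z)-\langle kG\,S(\cdot,z)\rangle .$$
By (10), $\partial_{t_a}\Omega(k,g_b)=\beta\big(\varphi_k(L)K_{g_b}K_{g_a}\boldsymbol Y\big)$, which is symmetric in $a,b$.

(b) The kernels $N$ and $\tilde N$ have the same $h$, and hence the same $G$. So $\tilde T\psi=T\psi+\sum_ag_a\langle k_aG\psi\rangle$. Taking $\psi=\psi_{g_b}$ and inverting $\tilde T$, we obtain
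$$\psi_{g_b}=\sum_a\tilde\psi_{g_a}\big(\delta_{ab}+\Omega(k_a,g_b)\big).$$
Therefore $d\boldsymbol u=\sum_bK_{g_b}\boldsymbol Y\,dt_b=\sum_a\tilde K_{g_a}\boldsymbol Y\,d\tilde t_a$. ∎

The earlier constructions correspond to special kernels.

**The Lorenzoni–Magri hierarchy.** Let $N\equiv1$, and let $P$ be the Cauchy projection onto $H^2(D)$. Then $T\psi=P(e^\xi\psi)$, so $\psi_g=P(e^{-\xi}g)$. Write $\xi=\sum s_kq^{-k}$ near infinity, where $ds_k=\beta\circ L^{k-1}$. The choices $g=1,p,p^2,\dots$ give
$$\mathbb I,\qquad L-s_1,\qquad L^2-s_1L+\tfrac12s_1^2-s_2,\qquad\dots$$
This is the hierarchy of [8].

**Stäckel systems.** Let $\beta=d\operatorname{tr}L$, and let $\Phi_1,\dots,\Phi_n$ be admissible and linearly independent modulo $\chi_0$. Let $e_m$ be the polynomials of degree less than $n$ with $\langle e_m\Phi_r/\chi_0\rangle=\delta_{mr}$. Put
$$N(p,q)=\frac{\chi_0(p)+(q-p)\sum_me_m(p)\Phi_m(q)}{\chi_0(q)}.$$
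Both $\sum_me_m(p)\Phi_m(q)$ and $\chi_0[p,q]$ reproduce polynomials of degree less than $n$ under the pairing $\langle ab/\chi_0\rangle$. They are therefore congruent modulo $\chi_0(q)$, so $N$ is a kernel. It has $h\equiv1$. Hence $1+G=\chi_0/\chi$ and
$$T\psi=\chi_0\,P(\psi/\chi)+\sum_me_m\langle\Phi_m\psi/\chi\rangle .$$
It follows that $\psi_{e_r}$ is the polynomial of degree less than $n$ determined by
$$\langle\Phi_m\psi_{e_r}/\chi\rangle=\delta_{mr},\qquad m=1,\dots,n. \tag{16}$$

For distinct eigenvalues, (16) says that $\psi_{e_r}(\lambda^j)/\chi'(\lambda^j)$ is the inverse of the Stäckel matrix $\Phi_m(\lambda^j)$. This is Ferapontov's formula [7] for weakly nonlinear semi-Hamiltonian systems. The choice $\Phi_m=q^{n-m}$ gives the seed systems. Replacing some of these monomials by higher powers of $q$ gives all the transformed systems of [1]. For gl-regular $L$, (16) defines the basis dual to the tensors $\Phi_m(L)$, as in [5].

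## 3. Dimension-independent formulas: a classification

The seed tensor $L-\operatorname{tr}L$ is given by one expression in every dimension. We now find all nondegenerate expressions of this kind that are semi-Hamiltonian.

Let $\Delta_\rho=\{|p|<\rho\}$. Let $\mathcal B_\rho$ be the Banach space of series $\xi=\sum_{k\ge1}s_kq^{-k}$ with norm $\sum|s_k|\rho^{-k}$. On this space $\nabla_z=\sum_kz^{k-1}\partial/\partial s_k$. A matrix $L$ of any size with spectrum in $\Delta_\rho$ determines the element
$$\xi_L=-\log\det(1-L/q)=\sum_k\frac{\operatorname{tr}L^k}{kq^k}\in\mathcal B_\rho .$$

A *universal formula* is a holomorphic function $f(p;\xi)$ on $\Delta_\rho\times\mathcal V$, with $\mathcal V\subset\mathcal B_\rho$ open, that is injective in $p$ for each $\xi$. It assigns the tensor $A=f(L;\xi_L)$ to every $L$ with $\xi_L\in\mathcal V$. Injectivity is our nondegeneracy condition: it makes the eigenvalues of $A$ distinct whenever those of $L$ are.

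**Theorem 3.** *For a universal formula $f$ the following are equivalent.*

1. *For infinitely many $n$, the system with $L=\operatorname{diag}(\lambda^1,\dots,\lambda^n)$ is semi-Hamiltonian wherever it is defined and the $\lambda^i$ are distinct.*
2. *The same holds for all $n$.*
3. *For every $\xi_0\in\mathcal V$ and every $0<\sigma<\rho$ there are a kernel $N$ and an admissible function $g$ on $D=\Delta_\sigma$ such that*
$$f(p;\xi_0+\xi)=\frac{\psi_g(p;\xi)}{\psi_1(p;\xi)}\qquad\text{for small }\xi\in\mathcal B_\sigma .$$

*The pair $(N,g)$ is unique:*
$$g(p)=f(p;\xi_0),\qquad N(p,z)=-\frac{\nabla_zf(p;\xi_0)}{g[p,z]}. \tag{17}$$
*Every pair of germs $(N,g)$ at the origin with $g'(0)\ne0$ occurs. The systems are weakly nonlinear for all $n$ if and only if $N(p,p)\equiv1$ for every $\xi_0$.*

*Proof.* Define $\Gamma$ from $f$ by (8). Since $\partial_j\xi_L=1/(q-\lambda^j)$, we have $a_{ij}=\Gamma(\lambda^i,\lambda^j;\xi_L)$. Condition (2) is then (12) at $(p,z,y)=(\lambda^i,\lambda^j,\lambda^k)$ and $\xi=\xi_L$. By (9), statement 3 implies statement 2, which implies statement 1.

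Assume statement 1. We first show that (12) holds identically. The set of all $\xi_L$, for diagonal $L$ of all sizes, is closed under addition. Given $b\in\mathbb C$ and $m\ge1$, take $R$ copies of each root of $\lambda^m=b/R$ as eigenvalues. Then
$$\xi_L=-R\log\Big(1-\frac b{Rq^m}\Big)\longrightarrow bq^{-m}\quad\text{in }\mathcal B_\rho\quad\text{as }R\to\infty .$$
So this set is dense in $\mathcal B_\rho$.

It remains dense if three eigenvalues are required to be given distinct numbers $p,z,y$, since this only translates it. Adding zero eigenvalues does not change $\xi_L$, so we may take $n$ among the values in statement 1. A small perturbation of the other eigenvalues makes all of them distinct. By continuity, (12) holds for all distinct $p,z,y\in\Delta_\rho$ and all $\xi\in\mathcal V$. Hence so does (13).

Now define $g$ and $N$ by (17). By injectivity $g[p,z]$ has no zeros, so $N$ is holomorphic on $\Delta_\rho\times\Delta_\rho$. Let $\hat f=\psi_g/\psi_1$ and $\hat\Gamma$ be built from these data as in Section 1. We restrict their arguments to a smaller disc, on which $\psi_1\ne0$ for small $\xi$. The pair $(\hat f,\hat\Gamma)$ and the pair $(f,\Gamma)$, evaluated at $\xi_0+\xi$, both satisfy (8) and (13). They agree at $\xi=0$.

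Suppose that their derivatives in the $s_k$ at $\xi=0$ agree up to order $l$. Then the same is true of the right-hand sides of (8) and (13), and hence of the left-hand sides. Expanding the left-hand sides in powers of $z$ and of $y$, respectively, shows that the derivatives of order $l+1$ agree.

By induction the two Taylor series coincide. Finite sums are dense in $\mathcal B_\sigma$, so $f=\hat f$ for small $\xi$, and this identity continues analytically in $p$. This proves statement 3. Uniqueness follows by evaluating (8) and (9) at $\xi=0$.

Conversely, let $N$ and $g$ be germs with $g'(0)\neq0$. Then $\psi_g/\psi_1$ is injective on a small disc for small $\xi$, so it is a universal formula, and it satisfies (12). The last assertion follows from (11) and the density proved above. ∎

Theorems 1–3 together have the following consequence. If a universal formula is semi-Hamiltonian for diagonal $L$, then for *every* Nijenhuis tensor $L$ for which it is defined, it belongs to a hierarchy (6) with the conservation laws of Theorem 2.

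## 4. Fixed dimension: completeness and general solution

In Theorems 4 and 5 all tensors are holomorphic, $\beta=d\operatorname{tr}L$ and $g_0=1$. Real-analytic tensors are covered by complexification. We begin with the setting of [1].

**Theorem 4.** *Let the eigenvalues of $L$ be distinct and functionally independent at $u_0$. Let $A$ commute with $L$, have distinct eigenvalues at $u_0$ and be semi-Hamiltonian. Then there is a kernel with $h\equiv0$ such that, near $u_0$, $A=K_gK_1^{-1}$ for some $g$.*

*With the same kernel, after shrinking $D$ if necessary, every holomorphic hydrodynamic flow commuting with (1) has this form, and every holomorphic conserved density $\varrho(\boldsymbol u)$ is $\Omega(k,1)$ plus a constant.*

*Proof.* Let $D_i$ be the disc of radius $\delta$ about $\lambda_0^i=\lambda^i(u_0)$, and let $D=\bigcup D_i$. Let $\mathcal F$ be the Banach space of bounded holomorphic functions on $D\times D$ that vanish on every $D_i\times D_i$. Take $N=(q-p)F(p,q)$ with $F\in\mathcal F$. Then
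$$G=\xi=\sum_j\int_{\lambda_0^j}^{\lambda^j}\frac{ds}{q-s},$$
and (5) becomes
$$\psi(p)+\sum_j\int_{\lambda_0^j}^{\lambda^j}F(p,s)\psi(s)\,ds=g(p). \tag{18}$$
This equation makes sense for all $\lambda\in\prod D_j$. Its integral operator $V$ is linear in $F$ and has norm at most $n\delta\|F\|$ on bounded holomorphic functions. Moreover, $S(\cdot,z)=(1+V)^{-1}F(\cdot,z)$ and $\psi_1=(1+V)^{-1}1$.

For $p\in D_i$ and $z\in D_j$ with $i\ne j$, let $\lambda(p,z)$ be $\lambda_0$ with its $i$-th and $j$-th entries replaced by $p$ and $z$. Define $a,\Theta(F)\in\mathcal F$ by
$$a(p,z)=a_{ij}\big(\lambda(p,z)\big),\qquad \Theta(F)(p,z)=\frac{S(p,z)\psi_1(z)}{\psi_1(p)}\bigg|_{\lambda=\lambda(p,z)}.$$
Choose $C>0$ with $\|a\|\le C$ for all small $\delta$. By the Neumann series, on the ball $\|F\|\le2C$ the map $F\mapsto\Theta(F)-F$ has norm and Lipschitz constant $O(\delta)$. For small $\delta$, the contraction principle gives $F$ with $\Theta(F)=-a$. Shrinking the discs makes $N$ a kernel.

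By (9), the functions $\hat a_{ij}=\Gamma(\lambda^i,\lambda^j)$ agree with $a_{ij}$ on the $(\lambda^i,\lambda^j)$-plane through $\lambda_0$. Both families satisfy (14). Each Taylor coefficient of $a_{ij}$ at $\lambda_0$ is either a coefficient of the restriction to this plane or is determined by (14) from coefficients of lower degree. Hence $\hat a_{ij}=a_{ij}$.

The velocities of a commuting flow, including those of $A$ itself, satisfy [13]
$$\partial_jw^i=a_{ij}(w^j-w^i),\qquad i\ne j.$$
By the same induction, they are determined by the restrictions of each $w^i$ to the $i$-th axis through $\lambda_0$. On that axis, (18) reduces to $\psi=g$ on $D_i$, because $F$ vanishes on $D_i\times D_i$. So it suffices to let $g|_{D_i}$ be the restriction of $w^i$ to the $i$-th axis.

Finally, conserved densities satisfy $\partial_i\partial_j\varrho=a_{ij}\partial_i\varrho+a_{ji}\partial_j\varrho$ for $i\ne j$, so they too are determined by their restrictions to the axes. On the $i$-th axis, $\Omega(k,1)=\int_{\lambda_0^i}^{\lambda^i}k(s)\,ds$, and $k|_{D_i}$ is arbitrary. ∎

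We next consider a point where all the eigenvalues collide, so that they are no longer coordinates. Let $n\ge2$. Suppose that the coefficients of $\chi$ are coordinates near $u_0$ and that $\chi_0(q)=q^n$.

Let $A=f(L;u)$, where $f$ is a polynomial in $p$ with holomorphic coefficients and $f'(0;u_0)\ne0$. The functions
$$\gamma_{ij}=(\lambda^i-\lambda^j)a_{ij}=-\frac{\partial_jv^i}{f[\lambda^i,\lambda^j]}$$
are holomorphic near $\lambda=0$. They form an *equivariant* family: permuting the $\lambda^i$ permutes the indices. Let $c$ be their common value at $\lambda=0$.

**Theorem 5.** *Suppose that $A$ is semi-Hamiltonian where the $\lambda^i$ are distinct, and that $c$ is zero or transcendental. Then for every $l$ there are polynomials $N$ and $g$ such that $K_gK_1^{-1}$ and $A$ have the same $l$-jet at $u_0$.*

*Proof.* Let $D$ be a disc centred at $0$. Write $\hat\gamma_{ij}$ and $\hat v^i$ for the dressed quantities. We match $\gamma_{ij}$ degree by degree, starting with $N=c$.

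Suppose that two equivariant solutions of (14), both with constant term $c$, first differ in degree $m\ge1$. Their difference in this degree solves the linearization of (14) at $\gamma_{ij}\equiv c$. Let $W_m(c)$ be the space of equivariant homogeneous polynomial solutions of degree $m$ of this linearization. It is defined by linear equations with coefficients in $\mathbb Q[c]$.

For $c=0$, the equations say that the $(i,j)$ component depends only on $\lambda^i$ and $\lambda^j$. Hence $\dim W_m(0)=m+1$. A matrix over $\mathbb Q[c]$ has its maximal rank at transcendental $c$, so $\dim W_m(c)\le m+1$ under our hypothesis.

Give $p,q,z$ and the $\lambda^i$ weight one. Then $\xi$ has weight zero. In the Neumann series, each monomial of $N$ raises the weight by its degree, and each factor $\xi$ raises the degree in $\lambda$. So only finitely many terms contribute in each weight. It follows that adding to $N$ a homogeneous polynomial $N_m$ of degree $m$ changes $\hat\gamma$ by $\ell_c(N_m)$ plus terms of higher degree. Here $\ell_c$ is linear, has coefficients in $\mathbb Q[c]$, and takes values in $W_m(c)$.

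We have $(p-z)\Gamma=N$ up to terms at least quadratic in $N$, so $\ell_0(N_m)_{ij}=N_m(\lambda^i,\lambda^j)$. Thus $\ell_c$ is injective for $c=0$, and hence for transcendental $c$. Its domain has dimension $m+1$, so it is onto $W_m(c)$. We can therefore match $\gamma$ to any prescribed order.

The same argument applies to the velocities. Within that order, the lowest-degree part $w^i$ of $v^i-\hat v^i$ is an equivariant homogeneous solution of
$$(\lambda^i-\lambda^j)\partial_jw^i=c\,(w^j-w^i).$$
In degree $m$, the solution space for $c=0$ is spanned by $(\lambda^i)^m$. So its dimension is at most one under our hypothesis. Adding $p^m$ to $g$ contributes a solution with coefficients in $\mathbb Q[c]$ that reduces to $(\lambda^i)^m$ at $c=0$, and is therefore nonzero. Hence we can match the velocities to any prescribed order.

Finally, $A-K_gK_1^{-1}=Q(L)$, where $Q$ is the polynomial of degree less than $n$ taking the values $v^i-\hat v^i$ at $\lambda^i$. Its coefficients are symmetric holomorphic functions of $\lambda$. They can be made to vanish to arbitrarily high order in $\lambda$, and hence in $u$. ∎

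Some restriction on $c$ is necessary. Take $n=2$, eigenvalues $\lambda,\mu$, and
$$v^1=-\mu+\mu^2+2\lambda\mu-\lambda^2,$$
with $v^2$ obtained by exchanging $\lambda$ and $\mu$. Here $\gamma_{12}\equiv1$, so a kernel matching a high jet must have $h=1$ to high order. By (11) this contradicts $\partial_\lambda v^1=2(\mu-\lambda)$. We do not claim that the series for $N$ produced in the proof converges.

We turn to solutions, with $L$, $\beta$ and $N$ again arbitrary. Put $\psi=\psi_g-\sum_at_a\psi_{g_a}$ and consider the $n$ scalar equations
$$\psi(p)\equiv0\pmod{\chi(p)}. \tag{19}$$
For gl-regular $L$ they are equivalent to $K_g=\sum_at_aK_{g_a}$. This is a coordinate-free form of the generalized hodograph formula of [13]; see [9] for Jordan blocks.

**Theorem 6.** *Suppose that $\psi=\chi r$ at a point $(u_*,t_*)$, with $r(L)$ invertible. Suppose also that the forms $\omega\circ L^k$, $0\le k<n$, are linearly independent at $u_*$, where*
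$$\omega=d\operatorname{tr}L-\beta\circ h(L).$$
*Then (19) defines $\boldsymbol u(t)$ near $t_*$, and this function solves (15).*

*Proof.* At a solution of (19), let $J(X)\in\mathbb C[p]/(\chi)$ be the derivative along $X$ of the remainder of $\psi$ modulo $\chi$. Then $J(X)\equiv\dot\psi_X-r\dot\chi_X$. By (3) and the Cayley–Hamilton theorem,
$$\dot\chi_X(p)=-d\operatorname{tr}L\big(\chi[p,L]X\big).$$
Substituting $\psi=\chi r$ into (7) gives
$$\nabla_z\psi(p)=-h(p)r(p)\chi[p,z]-\chi(z)\Big(S(p,z)r(z)+\frac{h(p)r(p)}{p-z}\Big).$$
The last bracket is holomorphic, so the second term vanishes at $z=L$. Since $(p-L)\chi[p,L]=\chi(p)\equiv0$, formula (10) yields
$$J(X)\equiv r(p)\,\omega\big(\chi[p,L]X\big),\qquad J(LX)\equiv pJ(X).$$

The coefficients of $\chi[p,L]$ in powers of $p$ are monic polynomials in $L$ of degrees $0,\dots,n-1$. The hypotheses therefore make $J$ invertible, and the implicit function theorem gives $\boldsymbol u(t)$. Differentiating (19) with respect to $t_a$, we obtain $J(\boldsymbol u_{t_a})\equiv\psi_{g_a}$. Put $\boldsymbol Y=J^{-1}(1)$. Then $J(K_{g_a}\boldsymbol Y)\equiv\psi_{g_a}$ as well, so $\boldsymbol u_{t_a}=K_{g_a}\boldsymbol Y$. ∎

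If the condition on $\omega$ holds at $u_0$, one may take $u_*=u_0$, $t_*=0$ and $g=\chi_0r$, with any admissible $r$ that has no zeros on the spectrum. The eigenvalues of $L$ may collide at $u_0$.

In the setting of Theorem 4 these solutions are general. By Tsarev's theorem [13], every analytic solution through $u_0$ with all $\lambda^i_x\neq0$ locally satisfies $w^i=x+tv^i$ for some analytic commuting flow $w$. By Theorem 4, if $A=K_{g_1}K_1^{-1}$, this relation reads
$$K_g=xK_1+tK_{g_1}$$
for some $g$.
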